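# Non-split Suzuki–Ree groups and groups of mixed type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naert showed that the split Suzuki–Ree groups and Tits' split mixed groups are the groups of rational points of twisted and mixed group schemes. We extend this to all forms. We determine the possible indices of twisted groups and show that all of them occur over every infinite finitely generated field with a Tits endomorphism. In particular, anisotropic Ree groups exist. We determine the fields over which the Suzuki group has a non-split form, and we classify the forms of ${}^2F_4$ over perfect fields. We also determine the taxonomy of mixed groups of type $F_4$, which differs from the one Naert conjectured.

## 1. Introduction

We use the definitions of [N]. Write Fr for Frobenius in characteristic $p$.

A *twisted field* is a field $k$ with an endomorphism $\theta$ such that $\theta^2=\mathrm{Fr}$. A *twisted group scheme* over it is a $k$-group $G$ with a $\theta$-semilinear endomorphism $\Phi$, the *twister*, whose square is the absolute Frobenius. We say *twisted group* when $G$ is adjoint and absolutely simple.

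A *mixed field* is a pair of fields $(K,F)$ with $K^p\subseteq F\subseteq K$. A *mixed scheme* over it consists of a $K$-scheme $X$, an $F$-scheme $Y$, and morphisms $X\to Y$ over $F\subseteq K$ and $Y\to X$ over $\mathrm{Fr}:K\to F$, whose two composites are the absolute Frobenius maps. These morphisms have linearizations
$$\phi:X\to Y_K,\qquad \psi:Y\to X\otimes_{K,\mathrm{Fr}}F .$$
The rational points are the $x\in X(K)$ with $\phi(x)\in Y(F)$. A *mixed group* is a group object $(G,H)$ with adjoint absolutely simple components, such that neither $\phi$ nor $\psi$ is an isomorphism.

### Previous results

Naert [N, §§4.3–4.4] and De Medts–Naert [DN] realize the *split* Suzuki–Ree and mixed groups as groups of rational points. Smolensky [Sm] studies split groups of these kinds over rings.

Some isotropic non-split examples are known from descent in buildings [MPW]:

* Weiss's quadrangles of type $F_4$ [MV1];
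* the Moufang sets of mixed type $F_4$ [CD];
* the Moufang sets of outer $F_4$-type [MV2, DSW], in which anisotropic Suzuki forms are implicit as anisotropic kernels.

When $[K:F]<\infty$, forms of mixed groups also appear as exotic pseudo-reductive groups [CGP, Ch. 7]. Those of type $F_4$ and rank 2 are studied in [CP, App. D].

Naert leaves open whether the non-split examples come from twisted and mixed group schemes, and whether anisotropic Ree groups exist. In [N, App. C] he proposes a conjectural taxonomy for $F_4$. I know of no later work that settles these questions.

### Results

Let $\Gamma=\mathrm{Gal}(K_s/K)$, and let $M$ be Tits' split mixed group of a given type over the separable closures $(K_s,F_s)$. For a twisted field take $(K,F)=(k,\theta k)$. In §2 we define a group $\Pi$, containing $\Gamma$ with index 2, which acts on $M$.

**Theorem A.** *Over any mixed field, the mixed groups of the given type are classified by $H^1(\Gamma,M)$. Over any twisted field, the twisted groups of the given type are classified by $H^1(\Pi,M)$. The form attached to a cocycle $c$ has group of rational points*
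$$\{g\in M:\ c_\gamma\,\gamma(g)\,c_\gamma^{-1}=g\text{ for all }\gamma\}.$$

The trivial cocycle gives the split groups of [N, DN]. The three families above are further special cases.

The *index* of a form is the set of types of the vertices of its rational simplices (§3), with Bourbaki's numbering. The form is *anisotropic* if its index is empty.

**Theorem B.** *Let $(k,\theta)$ be a twisted field.*

1. *A non-split twisted group is either anisotropic, or of type ${}^2F_4$ with index $\{1,4\}$. In the second case its underlying group $G$ is split.*
2. *If $k$ is perfect, a twisted group is split if and only if $G$ is split. In particular all twisted groups over finite fields are split.*
3. *Let $k$ be infinite and finitely generated. Then, in the appropriate characteristic, the following exist over $k$:*
   * *anisotropic groups of types ${}^2B_2$ and ${}^2G_2$ with $G$ split;*
   * *groups of type ${}^2F_4$ with index $\{1,4\}$;*
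   * *anisotropic groups of types ${}^2G_2$ and ${}^2F_4$ for which $G$ is anisotropic, even over the perfect closure of $k$.*

For example, part 3 applies to $\mathbf F_p(x,y)$ with $\theta x=y$ and $\theta y=x^p$.

**Theorem C.** *Let $(k,\theta)$ be a twisted field of characteristic 2.*

1. *A non-split group of type ${}^2B_2$ exists over $k$ if and only if $\mathrm{Br}(k)[2]\neq0$.*
2. *Let $k$ be perfect. Then $(G,\Phi)\mapsto G$ is a bijection from isomorphism classes of groups of type ${}^2F_4$ onto isomorphism classes of $k$-groups $G$ of type $F_4$ with $G^\dagger\cong\theta^*G$. Here $G^\dagger$ is the target of the very special isogeny of $G$.*

**Theorem D.** *For mixed groups $(G,H)$ of type $F_4$, exactly the following fifteen combinations occur.*

| index | $(\operatorname{rank}_KG,\ \operatorname{rank}_FH)$ |
|---|---|
| $\{1,2,3,4\}$ | $(4,4)$ |
| $\{1,4\}$ | $(4,4)$ |
| $\{4\}$ | $(1,4),\ (4,4)$ |
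| $\{1\}$ | $(4,1),\ (4,4)$ |
| $\emptyset$ | all nine pairs in $\{0,1,4\}^2$ |

Thus all the groups marked hypothetical in [N, App. C] exist. Two identifications conjectured there are false: Weiss's quadrangles and the Moufang sets of outer $F_4$-type come from forms with split components, rather than components of rank 1.

For anisotropic forms outside Theorem C(2), I do not obtain a classification more explicit than Theorem A.

## 2. Proof of Theorem A

### Notation

Let $G_0,H_0$ be split adjoint groups over $\mathbf F_p$ of dual types. The type of $G_0$ is $B_n$, $C_n$ or $F_4$ if $p=2$, and $G_2$ if $p=3$. Fix a split maximal torus and a Borel subgroup $T\subset B\subset G_0$. Let $N$ be the normalizer of $T$, $W$ the Weyl group and $\Lambda=X^*(T)$ the root lattice. Let $\alpha_i$ be the simple roots and $r_i$ the simple reflections.

There are very special isogenies $\pi:G_0\to H_0$ and $\bar\pi:H_0\to G_0$ whose composites are Fr [CGP, §7.1; DN, §§2–3]. There is a bijection $a\mapsto\bar a$ of roots, exchanging long and short roots, such that
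$$\pi(x_a(u))=x_{\bar a}(u^{q_a}),\qquad \bar a(\pi t)=a(t)^{q_a}.\tag{1}$$
Here $q_a=1$ for long $a$ and $q_a=p$ for short $a$. For $B_2,G_2,F_4$ we identify $H_0=G_0$ and $\bar\pi=\pi$.

The split mixed group is $(G_{0,K},H_{0,F},\pi,\bar\pi)$. The split twisted group is $(G_{0,k},\pi\otimes\theta)$. Let $\Omega$ be an algebraic closure of $K$, and put
$$M=\{g\in G_0(K_s):\pi(g)\in H_0(F_s)\}.$$
This is Tits' mixed group [N, §4.4]. The group $\Gamma=\mathrm{Gal}(K_s/K)=\mathrm{Gal}(F_s/F)$ acts on it.

### Splitting over the separable closure

**Lemma 1.** *Let $F$ be separably closed. A mixed scheme $(X,Y)$ whose components are smooth geometrically integral varieties has a rational point.*

*Proof.* The function fields $\mathcal A=K(X)$ and $\mathcal B=F(Y)$ satisfy $\mathcal A^p\subseteq\mathcal B\subseteq\mathcal A$. Let $d=\dim X=\dim Y$. Choose a $p$-basis $\mathbf x$ of $\mathcal A$ over $K\mathcal B$, and a $p$-basis $\mathbf y$ of $\mathcal B$ over $F\mathcal A^p$.

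Since $K$ and $\mathcal B$ are linearly disjoint over $F$, we have $[K\mathcal B:K\mathcal A^p]=[\mathcal B:F\mathcal A^p]$. As $[\mathcal A:K\mathcal A^p]=p^d$, the tuple $(\mathbf x,\mathbf y)$ has $d$ members. Moreover
$$\mathcal A=K\mathcal A^p(\mathbf x,\mathbf y),\qquad \mathcal B=F\mathcal B^p(\mathbf x^p,\mathbf y).$$
So, on corresponding dense open subsets, the maps $(\mathbf x,\mathbf y):X\to\mathbf A^d_K$ and $(\mathbf x^p,\mathbf y):Y\to\mathbf A^d_F$ are étale.

The image of the first map contains a point with coordinates in $F$. Lift it to $u\in X(K)$. Then $\phi(u)$ lies in the fibre of the second map over an $F$-point. That fibre is étale over $F$, so $\phi(u)\in Y(F)$. ∎

**Lemma 2.** *If $F$ is separably closed, every mixed group over $(K,F)$ is split, and its automorphism group is $M$.*

*Proof.* Since $\psi_K\phi=\mathrm{Fr}$, the root exponents of the isogeny $\phi$ lie in $\{1,p\}$. They depend only on root length. They are not constant, since neither $\phi$ nor $\psi$ is an isomorphism.

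By the isogeny theorem we may therefore identify $G=G_{0,K}$ and $H=H_{0,F}$, with $\ker\phi=\ker\pi$ and $\ker\psi=\ker\bar\pi$. All automorphisms of these groups are inner, so
$$\phi=\mathrm{Int}(h)\,\pi,\qquad\psi=\mathrm{Int}(g)\,\bar\pi,\qquad h\in H_0(K),\ g\in G_0(F).$$
The relation $\psi_K\phi=\mathrm{Fr}$ gives $g\bar\pi(h)=1$, and hence $\mathrm{Fr}(h)\pi(g)=1$. It follows that the maps $u\mapsto h\pi(u)$ and $u'\mapsto g\bar\pi(u')$ make $(G_{0,K},H_{0,F})$ a mixed scheme.

Lemma 1 gives $u\in G_0(K)$ and $u'\in H_0(F)$ with $h\pi(u)=u'$. The pair $(\mathrm{Int}\,u,\mathrm{Int}\,u')$ carries $\pi$ to $\phi$. It also carries $\bar\pi$ to $\psi$, because $g\bar\pi(u')=\mathrm{Fr}(u)$. Taking $g=h=1$ gives the automorphism group. ∎

Galois descent for affine schemes and their morphisms now proves the mixed case of Theorem A.

### The twisted case

Put $(K,F)=(k,\theta k)$, and extend $\theta$ to an automorphism of the perfect closure $k^{\rm perf}$. Define
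$$\Pi=\{(\omega,j)\in\mathrm{Aut}(\Omega)\times\mathbf Z:\ \omega|_{k^{\rm perf}}=\theta^j\}\big/\langle(\mathrm{Fr},2)\rangle .$$
It contains $\Gamma$ as an open subgroup of index 2. The other coset consists of the classes of the pairs $(\omega,1)$. For these, $\omega K_s=F_s$ and $\omega F_s=K_s^p$.

Let $R=K_s\times F_s$, with twister $(x,y)\mapsto(y,x^p)$. The map $a\mapsto(a,\theta a)$ makes $R$ a twisted $k$-algebra. Let $\Gamma$ act diagonally, and let $(\omega,1)$ act by
$$(x,y)\mapsto\big((\omega y)^{1/p},\ \omega x\big).$$
This action of $\Pi$ fixes $k$ and commutes with the twister. It permutes the two factors transitively, and the stabilizer of the first acts as $\mathrm{Gal}(k_s/k)$. Hence $R$ is a $\Pi$-Galois $k$-algebra, and twisted affine group schemes descend along $k\to R$.

A twisted scheme over $R$ is the same thing as a mixed scheme over $(K_s,F_s)$. The linearization of the twister of a twisted group is never an isomorphism, since the twister squares to Frobenius. So, by Lemma 2, every twisted group has type $B_2$, $G_2$ or $F_4$, and becomes split over $R$.

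Over $R$, both the points and the automorphisms of the split group are the pairs $(g,\pi g)$ with $g\in M$. The induced action is
$$(\omega,j)\cdot g=\pi^{-j}(\omega g).\tag{2}$$
Galois descent finishes the proof of Theorem A. ∎

Restricting a cocycle from $\Pi$ to $\Gamma$ gives the *associated mixed group*. Its first component is the underlying group $G$.

**The known examples.** Consider a finite group of semilinear automorphisms $m\gamma$ of a split mixed or twisted group. Here $m$ is a rational point, $\gamma$ is an automorphism of the mixed or twisted field, and $m\gamma\mapsto\gamma$ is injective. Then $\gamma\mapsto m$ is a cocycle over the fixed field. By Theorem A, the fixed subgroup is the group of rational points of a form. The three families of §1 arise in this way from semilinear involutions, of a mixed $F_4$-building [MV1, CD] or of a Moufang octagon [DSW].

## 3. Rational simplices

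For a set $J$ of simple roots, let $P_J\supseteq B$ be the parabolic subgroup whose Levi factor has the simple roots *not* in $J$. Put $X_J=G_0/P_J$ and $Y_J=H_0/\pi(P_J)$, and
$$\Delta_J=\{x\in X_J(K_s):\pi(x)\in Y_J(F_s)\}.$$

Write a point of a Bruhat cell as $\prod_a x_a(u_a)\,\dot wP_J$. By (1), it lies in $\Delta_J$ exactly when $u_a\in K_s$ for short $a$ and $u_a\in F_s$ for long $a$. So $M$ is transitive on $\Delta_J$. The union $\Delta$ of the $\Delta_J$ is Tits' mixed building [T2, 10.3.2], and $\Delta^\Gamma$ is the mixed building over $(K,F)$.

In the twisted case $\Pi$ acts on $\Delta$ by (2). Elements outside $\Gamma$ send $\Delta_J$ to $\Delta_{\bar J}$.

A *rational simplex of type $J$* of the form $c$ is an $x\in\Delta_J$ with $c_\gamma\gamma(x)=x$ for all $\gamma$. The index is the union of the types $J$ that occur. A rational simplex of type $J$ gives rational parabolic subgroups of type $J$ in $G$ and of type $\bar J$ in $H$. If $F=K$, the index is the usual Tits index of $G$.

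**Lemma 3.**

1. *A mixed or twisted group with a rational chamber is split.*
2. *A mixed group of type $F_4$ with a rational vertex of type 2 or 3 is split.*
3. *A twisted group is split if its associated mixed group is split.*

*Proof.* (1) By transitivity we may assume that the cocycle takes values in $B\cap M$. Filter $B$ by its unipotent radical and the derived series of that radical. Each term of this series is a product of root groups, and is $\pi$-stable in the twisted case.

The successive quotients of $B\cap M$ are therefore of the form $(K_s^\times)^i\times(F_s^\times)^j$ or $K_s^i\times F_s^j$. Their $H^1(\Gamma,-)$ vanishes. In the twisted case $\Pi\setminus\Gamma$ interchanges the two factors, so $H^1(\Pi,-)$ vanishes by Shapiro's lemma. Hence the cocycle is trivial.

(2) The Levi factor of $P_{\{2\}}$ meets $M$ in $(SL_2(F_s)\times SL_3(K_s))\rtimes F_s^\times$. That of $P_{\{3\}}$ meets $M$ in $(SL_3(F_s)\times SL_2(K_s))\rtimes K_s^\times$. Both have trivial $H^1$, and the unipotent radical is treated as in (1).

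(3) We may assume $c|_\Gamma=1$. Then $\Pi/\Gamma$ acts on the building $\Delta^\Gamma$ by an involution $\rho$ inducing $J\mapsto\bar J$. We recall why such a polarity fixes a chamber (compare [VM]).

Choose a chamber $x$ for which the Weyl distance $w=\delta(x,\rho x)$ has minimal length. Then $\bar w=w^{-1}$. Suppose $l(rw)<l(w)$ for a simple reflection $r$. Then also $l(w\bar r)<l(w)$.

The reflections $r$ and $\bar r$ belong to roots of different lengths, so $rw\ne w\bar r$. The exchange condition then gives $l(rw\bar r)=l(w)-2$. Take $x'$ that is $r$-adjacent to $x$ with $\delta(x',\rho x)=rw$. Then $\delta(x',\rho x')\in\{rw,rw\bar r\}$, contradicting minimality. So $w=1$, and (1) applies. ∎

We use Tits' theorem [T1] that an algebraic group of type $F_4$ has index $\emptyset$, $\{4\}$ or $\{1,2,3,4\}$.

*Proof of Theorem B(1) and B(2).* The type $J$ of a rational simplex of a twisted group satisfies $J=\bar J$. By Lemma 3, a non-empty $J$ forces splitting, except for $J=\{1,4\}$ in $F_4$. In that case $G$ is split by Tits' theorem.

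If $k$ is perfect, then $M=G_0(k_s)$. So the associated mixed group is split exactly when $G$ is, and Lemma 3(3) applies. For finite $k$ use Lang's theorem. ∎

## 4. A valuative computation of the index

Let $A\subseteq N(\mathbf F_p)$ be a subgroup. Let $\gamma\mapsto n_\gamma$ be a continuous surjective homomorphism $\Gamma\to A$, corresponding to a Galois extension $E/K$. Let $s\in T(\Omega)$ satisfy $sAs^{-1}\subseteq M^\Gamma$. Then
$$c_\gamma=s\,n_\gamma\,s^{-1}\tag{3}$$
is a cocycle.

Let $v$ be a valuation of $\Omega$. Assume that it is *inert* in $E/K$, meaning that the residue extension is separable of degree $[E:K]$.

The next lemma adapts the method of loop torsors [GP]; similar cocycles occur in [CS]. Its new feature is that each root may be controlled by either component.

**Lemma 4.** *Suppose that every root $a$ satisfies*
$$v(a(s))\notin v(K^\times)\quad\text{or}\quad v(\bar a(\pi s))\notin v(F^\times).\tag{4}$$
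*Then the form (3) has a rational simplex of type $J$ if and only if $A$ fixes a $T$-fixed point of $X_J$. In particular, it is anisotropic if $A$ fixes no non-zero vector of $\Lambda\otimes\mathbf R$.*

*Proof.* The $T$-fixed points are $\mathbf F_p$-rational, so one that is fixed by $A$ is a rational simplex.

Conversely, let $x$ be a rational simplex of type $J$. Then $x\in X_J(E)$ and $\pi x\in Y_J(E')$, where $E'=E\cap F_s$. Inertness gives $v(E^\times)=v(K^\times)$ and $v(E'^\times)=v(F^\times)$. Put $y=s^{-1}x$. Let $y_0$ be its reduction at $v$, and let $u_a$ be the Bruhat coordinates of $y_0$.

Let $\Lambda_1=\{\lambda\in\Lambda:v(\lambda(s))\in v(K^\times)\}$. Let $D\subseteq T$ be the subgroup scheme with character group $\Lambda/\Lambda_1$. Embed $X_J$ equivariantly in the projective space of a $G_0$-module over $\mathbf F_p$, and choose a basis of weight vectors, of weights $\lambda_i$.

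The homogeneous coordinates of $y$ are $\lambda_i(s)^{-1}x_i$ with $x_i\in E$. If the $i$th and $j$th both have minimal valuation, then $\lambda_i-\lambda_j\in\Lambda_1$. So the group scheme $D$ fixes $y_0$. As $T$ scales $u_a$ by the character $a$, we obtain
$$u_a=0\quad\text{for }a\notin\Lambda_1.\tag{5}$$

Apply the same argument to $\pi y=\pi(s)^{-1}\pi x$. By (1), it gives $u_a=0$ whenever $v(\bar a(\pi s))\notin v(F^\times)$. So (4) implies that all $u_a$ vanish, and $y_0$ is $T$-fixed.

The decomposition group of $v$ surjects onto $A$. For $\gamma$ in this group we have $y=n_\gamma\cdot s^{-1}\gamma(s)\cdot\gamma(y)$, and all characters take unit values on $s^{-1}\gamma(s)$. Reducing gives
$$y_0=n_\gamma\, t_\gamma\,\gamma(y_0),\tag{6}$$
where $t_\gamma$ is a point of $T$ over the residue field. Hence $n_\gamma y_0=y_0$. ∎

Let $W_0$ be the intersection of the subgroup of $W$ generated by long reflections with the subgroup generated by short reflections.

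**Lemma 5.** *Let $A\subseteq N(\mathbf F_p)$ be a $p$-group with image in $W_0$. Suppose that $\alpha(s)\in K$ for each long simple root $\alpha$, and $\alpha(s)^p\in F$ for each short simple root $\alpha$.*

1. *We have $sAs^{-1}\subseteq M^\Gamma$, and both components of the form (3) are split.*
2. *Condition (4) holds if the $v(\alpha(s))$ for long simple $\alpha$ are $\mathbf F_p$-independent modulo $v(F^\times)$, and those for short simple $\alpha$ are $\mathbf F_p$-independent modulo $v(K^\times)$.*

*Proof.* The lattice $\pi^*X^*(\pi T)$ is spanned by the long simple roots and $p$ times the short simple roots. It is $W$-stable, so it contains every long root and no short root. It follows that $a(s)\in K$ for all long roots $a$. Also $a(s)^p\in F$ for all roots $a$.

(1) Let $L$ be the reductive subgroup generated by $T$ and the long root groups. Then $A\subseteq L(\mathbf F_p)$, and $\mathrm{Int}(s)|_L$ is defined over $K$. By Sylow's theorem, $A$ lies in the unipotent radical of a Borel $\mathbf F_p$-subgroup of $L$. So $sAs^{-1}$ consists of $K$-points of a split unipotent $K$-subgroup of $G_0$.

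The same argument applies to $\pi(A)$ and $\pi(s)$ in $H_0$ over $F$, since $\bar a(\pi s)=a(s)^p\in F$ for short $a$. Hence $sAs^{-1}\subseteq M^\Gamma$. Split unipotent groups have trivial $H^1$, so both components are split.

(2) In a short root, the coefficients of the short simple roots are not all divisible by $p$. So $v(a(s))\notin v(K^\times)$.

In a long root those coefficients are all divisible by $p$. The remaining coefficients are not all divisible by $p$, since no root lies in $p\Lambda$. So $v(\bar a(\pi s))=v(a(s))\notin v(F^\times)$. ∎

## 5. Proof of Theorem B(3)

Let $k$ be finitely generated, of transcendence degree $d>0$ over $\mathbf F_p$. Then $[K:K^p]=p^d$, and applying $\theta$ gives $[K:F]=[F:K^p]=p^{d/2}$. In particular $d\ge2$.

### Two independent valuations

Take a closed point on a smooth model of $k$. A regular system of parameters there gives a valuation $v$ with finite residue field and value group $\mathbf Z^d$, ordered lexicographically. Extend $v$ to $\Omega$, and put $v'=v\circ\theta$ on $k$.

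Let $v_1$ be the rank-one coarsening of $v$ on $k$. It is discrete. If $v_1\theta=\lambda v_1$, then $\lambda$ is rational and $\lambda^2=p$, which is impossible. So $v$ and $v'$ are independent, and the approximation theorem applies to them.

The indices $[v(K^\times):v(F^\times)]$ and $[v(F^\times):p\,v(K^\times)]$ are at most $p^{d/2}$ and have product $p^d$. So both exceed 1. By approximation there is $y\in k^\times$ with
$$v(y)\notin v(F^\times),\qquad v(\theta y)\notin p\,v(K^\times).\tag{7}$$

### Cocycles of $\Pi$

Let $\ell\in\{2,3\}$, and let $\Pi/\Gamma$ act on $\mathbf Z/\ell$ by $-1$. We construct a cocycle $\chi:\Pi\to\mathbf Z/\ell$ whose restriction to $\Gamma$ defines an extension of degree $\ell$ that is inert at $v$.

Let $f:\mathbf P^1\to\mathbf P^1$ be the quotient by $X\mapsto1/X$ if $\ell=2$, and by $X\mapsto1/(1-X)$ if $\ell=3$. These automorphisms have at most two fixed points. So over any finite field, $f$ has a completely split fibre. Thus $f$ is not injective on rational points, hence not surjective, and so it also has an inert fibre.

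Choose $z\in\mathbf P^1(k)$ whose reduction has inert fibre at $v$ and split fibre at $v'$. The fibre over $z$ defines $\eta\in H^1(\Gamma,\mathbf Z/\ell)$, which is inert at $v$. Conjugating the argument of $\eta$ by an element of $\Pi\setminus\Gamma$ gives the character $\eta'$ of the fibre over $\theta z$, which is split at $v$.

Let $\chi$ represent the corestriction of $\eta$ to $\Pi$. Then $\chi|_\Gamma=\eta-\eta'$, as required.

By (2), $\Pi/\Gamma$ acts on $M^\Gamma$ through $\sigma=\pi^{-1}\theta$. If $g\in M^\Gamma$ satisfies $g^\ell=1$ and $\sigma g=g^{-1}$, then
$$c_\gamma=g^{\chi(\gamma)}\tag{8}$$
is a cocycle of $\Pi$, and so defines a twisted group.

### Elements of $N(\mathbf F_p)$

We use the following elements $n$, of order $\ell$ and with $\pi(n)=n^{-1}$. Write $w$ for the image of $n$ in $W$.

| case | type | $\ell$ | $n$ |
|---|---|---|---|
| a | $B_2$ | 2 | $(r_1r_2)^2$ |
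| b | $G_2$ | 3 | $m^2$ |
| c | $F_4$ | 2 | $(r_2r_3)^2$ |
| d | $G_2$ | 2 | $m^3$ |
| e | $F_4$ | 3 | $(r_1r_2r_3r_4)^4$ |

For $p=2$ we have used $N(\mathbf F_2)=W$, on which $\pi$ acts by the diagram symmetry.

For $G_2$ we put $m=n_1n_2^{-1}$, where $n_1,n_2$ are the standard lifts of $r_1,r_2$. These lifts are exchanged by $\pi$, so $\pi m=m^{-1}$. The element $m^6\in T$ is fixed by a Coxeter element. That element has no non-trivial fixed point on $T$, so $m^6=1$.

In cases a, b, c we have $w\in W_0$. In all cases except c, $w$ fixes no non-zero vector.

### Cases a, b, c

Let $\alpha$ (long) and $\bar\alpha$ (short) be the simple roots on the multiple bond. Define $s$ by
$$\alpha(s)=y,\qquad\bar\alpha(s)=\theta^{-1}(y),$$
with value 1 on any other simple root. Then $\bar\alpha(s)^p=\theta y\in F$, and $\pi s=\theta s$ by (1).

By Lemma 5(1), $g=sns^{-1}$ lies in $M^\Gamma$. It satisfies $\sigma g=g^{-1}$. So (8) defines a twisted group, and its underlying group is split.

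In cases a and b, (7) and Lemma 5(2) give condition (4). By Lemma 4 the associated mixed group is anisotropic, and hence so is the twisted group.

In case c, the standard simplex of type $\{1,4\}$ is rational. Its residue is the mixed building of type $B_2$, on which the cocycle acts as in case a. A rational chamber would project to a rational chamber of this residue, which does not exist. So the group is not split, and its index is $\{1,4\}$.

### Cases d, e

Here $\ell\ne p$, and $1+w+\dots+w^{\ell-1}=0$ on $\Lambda$. Thus $\Lambda/(1-w)\Lambda\cong(\mathbf Z/\ell)^2$. The map $1-w$ multiplies squared lengths by 4 in case d and by 3 in case e. So no root lies in $(1-w)\Lambda$.

As $d\ge2$, there is a homomorphism $\nu:\Lambda\to\frac1\ell\mathbf Z^d$ inducing an injection
$$\Lambda/(1-w)\Lambda\to\tfrac1\ell\mathbf Z^d/\mathbf Z^d .$$
By approximation, choose $u_0\in T(k)$ such that, for all $\lambda\in\Lambda$,
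$$v(\lambda(u_0))=\nu((1-w^{-1})\lambda),\qquad v'(\lambda(u_0))=0.$$
Put $u=u_0^p\in T(F)\subseteq M^\Gamma$.

Since $\sigma n=n^{-1}$, the map $\sigma'=w\sigma$ is an involution of $T\cap M^\Gamma$. Put $t=u\,\sigma'(u)^{-1}$ and $g=tn$. Then
$$\sigma g=n^{-1}\sigma'(t)=n^{-1}t^{-1}=g^{-1}.$$
Choose $s\in T(\Omega)$ with $t=s\,w(s)^{-1}$. Then $g=sns^{-1}$ has order $\ell$, so (8) defines a twisted group.

All characters take $v$-unit values on $\sigma'(u)$. Hence $v(\lambda(t))=p\,\nu((1-w^{-1})\lambda)$, and so $v(\lambda(s))=p\,\nu(\lambda)$ for all $\lambda$.

For a root $a$, the value $p\,\nu(a)$ does not lie in $\mathbf Z[1/p]^d$, the value group of $k^{\rm perf}$. Lemma 4, applied over $(k^{\rm perf},k^{\rm perf})$, shows that $G$ is anisotropic over $k^{\rm perf}$. ∎

## 6. Proof of Theorem C

Let $Q$ be a non-degenerate quadratic form on a 5-dimensional space $V$ in characteristic 2. The very special isogeny of $SO(Q)$ is given by its action on $\mathbf P(V/V^\perp)$ [CGP, 7.1.6]. The corresponding map of flag varieties is the projection of the quadric from $V^\perp$.

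### Part 1, when $\mathrm{Br}(k)[2]=0$

Let $(G,H)$ be the mixed group associated with a group of type ${}^2B_2$, and write $G=SO(Q)$. Twisting $(X_{\{1\}},Y_{\{1\}})$ by the cocycle gives a mixed scheme $(X,Y)$. Here $X$ is the quadric of $Q$, and $Y$ is a Severi–Brauer threefold over $F\cong k$. By hypothesis $Y\cong\mathbf P^3_F$.

Use the resulting coordinates $u_1,\dots,u_4$ on $V/V^\perp$. After scaling, $Q=z^2+Q_0(u)$. Then
$$Q_0(u)/u_1^2=(z/u_1)^2\in K(X)^2\subseteq F(Y),$$
so $Q_0$ has coefficients in $F$. Every smooth conic over $F$ has a point, so $Q_0$ has a non-trivial zero $u$ over $F$. Then $(0:u)$ is a rational vertex of the mixed group.

An element of $\Pi\setminus\Gamma$ carries this vertex to a rational vertex of the other type. In a generalized quadrangle, a point and a line are joined by a unique shortest path. So the mixed group has a rational chamber. By Lemma 3 the twisted group is split.

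### Part 1, when $\mathrm{Br}(k)[2]\ne0$

By Albert's theorem, $\mathrm{Br}(k)[2]$ is generated by quaternion algebras. So there is a quaternion division algebra $[a,y)$. We first find one whose second slot lies in $F$.

If $[\theta a,\theta y)$ is a division algebra, it will do. Otherwise $[a,y)$ splits over $\theta^{-1}(k)=F^{1/2}$. Then
$$z^2=y(u^2+uu'+au'^2)$$
has a non-trivial solution in $F^{1/2}$. If $u'=0$, then $y\in F$. Otherwise take $u'=1$. Then $u=z^2/y+u^2+a\in k$, and $u^2+u+a$ is a non-zero norm. Hence $[a,y)\cong[a,z^2)$ with $z^2\in F$.

So let $[a,\theta b)$ be a division algebra. Put $Q_0=\mathbb H\perp[1,a]$ and $Q=\langle1\rangle\perp Q_0$. The form $Q$ is split, so $G=SO(Q)$ carries the split twister $\Phi$.

Let $Z=\mu_2\subset G$ act by scalars on the space of $Q_0$ and trivially on $\langle1\rangle$. It lies in the kernel of the very special isogeny. Therefore $\Phi$ is invariant under conjugation by $Z$.

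Let $S=\operatorname{Spec}k[\xi]/(\xi^2-\theta b)$, a $Z$-torsor. The $\theta$-semilinear ring map $\xi\mapsto b$ is well defined and squares to Frobenius. Its tensor product with $\Phi^*$ maps $k[S\times G]$ into the invariants for the diagonal action of $Z$. It therefore restricts to a twister on the inner twist
$$S\times^ZG=SO\big(\langle1\rangle\perp\theta(b)Q_0\big).$$
The even Clifford algebra of this form has class $[a,\theta b)\neq0$. So this twisted group is not split.

### Part 2

The linearization of a twister is very special, so it induces an isomorphism $G^\dagger\cong\theta^*G$. Conversely, suppose such an isomorphism exists. We must show that $G$ has a twister, unique up to isomorphism.

If $G$ is split, use Theorem B(2). The group $G$ cannot have rank 1. Its anisotropic kernel would have type $B_3$, whereas quadratic forms of dimension at least 3 over a perfect field of characteristic 2 are isotropic.

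So assume that $G$ is anisotropic. Over a perfect field, an anisotropic semisimple group has no non-trivial rational unipotent element [BT]. Hence all elements of $G(k)$ are semisimple.

*Every $g\in G(k)$ has a unique square root in $G(k)$.* The Zariski closure $D_g$ of $\langle g\rangle$ is smooth and of multiplicative type. Squaring is therefore bijective on $D_g(\Omega)$, and so on $D_g(k)$. If $h\in G(k)$ satisfies $h^2=g$, then $D_g\subseteq D_h$. Since squaring is injective on $D_h(k)$, the element $h$ equals the square root in $D_g(k)$.

*Existence.* Let $\Psi$ be the $\theta$-semilinear endomorphism $G\to G^\dagger\cong\theta^*G\to G$. Since $k$ is perfect, it induces an automorphism $\epsilon$ of $G(k)$ with
$$\Psi\,\mathrm{Int}(x)=\mathrm{Int}(\epsilon x)\,\Psi .$$
The linearization of $\Psi^2$ has the same kernel as Frobenius. So $\Psi^2=\mathrm{Int}(g)\,\mathrm{Fr}_G$ for a unique $g\in G(k)$.

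As $\Psi$ commutes with $\Psi^2$ and with $\mathrm{Fr}_G$, we have $\epsilon g=g$. Hence $\epsilon$ fixes $h=\sqrt g$. Then $\Phi=\mathrm{Int}(h^{-1})\Psi$ satisfies $\Phi^2=\mathrm{Fr}_G$.

*Uniqueness.* Now let $\epsilon$ be attached to a twister $\Phi$. Any other twister has the form $\Phi'=\mathrm{Int}(x)\Phi$, and $\Phi'^2=\mathrm{Fr}_G$ gives $\epsilon x=x^{-1}$. For $h=\sqrt x$ we get $\epsilon h=h^{-1}$. Therefore
$$\mathrm{Int}(h)\,\Phi\,\mathrm{Int}(h)^{-1}=\mathrm{Int}(h^2)\,\Phi=\Phi'.\qquad∎$$

## 7. Proof of Theorem D

**Necessity.** If the index contains 2 or 3, the group is split by Lemma 3. If it contains 1, then $G$ is split by Tits' theorem and $H$ is isotropic. If it contains 4, then $H$ is split and $G$ is isotropic. This leaves the listed cases.

**Setup for existence.** Let $k_0$ be the perfect closure of $\mathbf F_2(x)$. It has Galois extensions with groups $\mathbf Z/2$ and $(\mathbf Z/2)^2$. For indeterminates $t_i$ put
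$$K=k_0(t_1,t_2,t_3,t_4),\qquad F=k_0(t_1,t_2,t_3^2,t_4^2),$$
$$K_1=F^{1/2}=K(\sqrt{t_1},\sqrt{t_2}),\qquad F_1=K.$$
Let $v$ be the lexicographic monomial valuation that is trivial on $k_0$. Define $s$ by $\alpha_i(s)=\sqrt{t_i}$. We use cocycles (3) in which $E$ comes from an extension of $k_0$, so that $v$ is inert.

**Split components.** Over $(K_1,F_1)$, the element $s$ satisfies all hypotheses of Lemma 5. Use the standard coordinates $e_1,\dots,e_4$ for $F_4$, in which the fundamental weights $\varpi_1$ and $\varpi_4$ are $e_1+e_2$ and $e_1$. Even sign changes lie in $W_0$. Lemma 4 gives the following indices.

| $A$ | fixed space | index |
|---|---|---|
| $\{\pm1\}$ | $0$ | $\emptyset$ |
| even sign changes of $e_2,e_3,e_4$ | $\mathbf R\varpi_4$ | $\{4\}$ |
| the image of that group under $\pi$ | $\mathbf R\varpi_1$ | $\{1\}$ |
| even sign changes of $e_3,e_4$ | $\mathbf R\varpi_1+\mathbf R\varpi_4$ | $\{1,4\}$ |

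For the last row, note that the fixed plane is a union of $W$-conjugates of the cone on $\varpi_1,\varpi_4$. Together with the split group, these examples give all five cases with ranks $(4,4)$.

**A form with anisotropic components.** Take $A=\{1,n\}$ with $n=-1$. Then $sns^{-1}=s^2n$ lies in the mixed group over $(K,F)$. So (3) defines a form $(G,H)$ over $(K,F)$. We have just seen that $G_{K_1}$ and $H_K$ are split.

No root lies in $2\Lambda$, so Lemma 4 over $(K,K)$ shows that $G$ is anisotropic.

We claim that $G$ has rank 1 over $K_2=K(\sqrt{t_4})$. The subgroup $L\cong SL_2$ with roots $\pm\alpha_4$ is stable under the cocycle, and $\mathrm{Int}(s)|_L$ is defined over $K_2$. So the twist of $L$ over $K_2$ comes from $k_0$. It is split, because $k_0$ is perfect of characteristic 2. Thus $G_{K_2}$ is isotropic.

Suppose $G_{K_2}$ had a Borel subgroup. Run the proof of Lemma 4 over $(K_2,K_2)$; equations (5) and (6) do not depend on (4). The only roots in $\Lambda_1=2\Lambda+\mathbf Z\alpha_4$ are $\pm\alpha_4$. By (5), $y_0$ lies in an orbit $L\dot wB/B$. By (6), $n$ stabilizes this orbit. Its $T$-fixed points are $w$ and $r_4w$, so $-w\in\{w,r_4w\}$. This is absurd, and the claim follows.

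The simple roots take the values $\sqrt{t_1},\sqrt{t_2},t_3,t_4$ on $\pi s$. These are the square roots of the four generators of $F$. So the same arguments show that $H$ is anisotropic, and has rank 1 over some extension of $F$.

**The remaining isotropic cases.** Over $(K_2,K_2)$ our form has index $\{4\}$, and so has ranks $(1,4)$. Interchanging the two components gives index $\{1\}$ with ranks $(4,1)$.

**The nine anisotropic cases.** Let $i,j\in\{0,1,4\}$. According as $i=0$, $1$ or $4$, let $U$ be $\operatorname{Spec}K$, the variety of parabolic subgroups of type $\{4\}$ of $G$, or the variety of Borel subgroups of $G$.

Such a variety is rational over any field over which it has a point. Rank is unchanged by purely transcendental extensions. Hence $G$ has rank $i$ over $K(U)$; for $i=1$, compare with $K_2(U)$. Define $V$ over $F$ in the same way, so that $H$ has rank $j$ over $F(V)$.

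Put $U^{(2)}=U\otimes_{K,\mathrm{Fr}}F$, and
$$K'=K(U\times V_K),\qquad F'=F(U^{(2)}\times V)=F(V)\cdot K'^2 .$$
Then $(K',F')$ is a mixed field extending $(K,F)$. The variety $V_K$ is rational because $H_K$ is split. The variety $U^{(2)}$ is rational because $G$ is split over $F^{1/2}$. So $K'/K(U)$ and $F'/F(V)$ are purely transcendental, and the components have ranks $(i,j)$ over $(K',F')$.

Finally write $K_1(U)=K_1(\mathbf u)$ and $F_1(V)=F_1(\mathbf z)$, with independent variables $\mathbf u,\mathbf z$. The mixed field
$$\big(K_1(\mathbf u,\mathbf z),\ F_1(\mathbf u^2,\mathbf z)\big)$$
extends $(K',F')$. For the Gauss extension of $v$, its two value groups are $v(K_1^\times)$ and $v(F_1^\times)$, and the constant quadratic extension remains inert. So (4) still holds, and the form is anisotropic there by Lemma 4. It is therefore anisotropic over $(K',F')$. ∎
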